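\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Corner vertex algebras, the centralizer $Y_{L,M,N}$\\ and its strong generators}
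\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
The corner vertex algebra $Y_{L,M,N}[\Psi]$ of Gaiotto and Rap\v{c}\'ak is the centralizer of an
affine vertex superalgebra in a $\cW$-superalgebra. Proch\'azka and Rap\v{c}\'ak conjectured that it
is strongly generated by one field in each weight $1,\dots,(L+1)(M+1)(N+1)-1$. Creutzig and Linshaw
proved this when a label is zero. The conjecture is shown to be false in every remaining case: if
$LMN\neq0$, the algebra is not strongly finitely generated for any $\Psi\neq0,1$. For transcendental
$\Psi$, the invariant theory of $\gl(M|L)$ yields an explicit minimal strong generating set, with one
field in every positive weight, and the Hilbert--Poincar\'e series. The first relation appears at the
predicted weight but eliminates no generator. Finite generation is also shown to fail for the free
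field model, and for affine cosets by other Lie superalgebras with an isotropic root.
\\[.5em]
\noindent{\bf Keywords:} corner vertex algebra, centralizer, strong generators, Lie superalgebra,
first and second fundamental theorems, Hilbert--Poincar\'e series.
\end{abstract}
\hrule

\section{Introduction}

This paper settles the conjecture of Proch\'azka and Rap\v{c}\'ak on the generators of the corner
vertex algebras $Y_{L,M,N}$. Its main conclusion is the following.
\begin{center}
\emph{When its three labels are nonzero, $Y_{L,M,N}$ is not strongly finitely generated.\\
At generic level it needs exactly one generator in every positive weight.}
\end{center}
Set
\begin{equation}\label{eq:D}
D=(L+1)(M+1)(N+1).
\end{equation}
The expected character of $Y_{L,M,N}$ agrees below weight $D$ with that of an algebra freely
generated in weights $1,2,3,\dots$, and is smaller by one in weight $D$. The conjecture of
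\cite{PR2}, as recorded in \cite[Introduction]{CL1}, states that the missing vector removes a
generator, so that $Y_{L,M,N}$ is of type $\cW(1,2,\dots,D-1)$. Two questions are involved. Does one
field in each weight generate the algebra, and can the fields of large weight be eliminated? For
$LMN\neq0$, Theorem~\ref{thm:gen} answers yes to the first at generic level, and
Theorem~\ref{thm:inf} answers no to the second.

The approach follows the treatment of the diagonal centralizer of $\mathfrak{sl}_2$ by Cramp\'e,
Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV}. There, a centralizer is filtered so that it
degenerates to a ring of classical invariants. The fundamental theorems for this ring are lifted, and
the Hilbert--Poincar\'e series counts what remains. We apply this scheme to a centralizer in a vertex
superalgebra, where the relevant invariants are those of $\gl(M|L)$. They supply the generators, and
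they also supply the obstruction: every invariant polynomial on $\gl(M|L)$ without constant term
vanishes on a certain line of semisimple elements. An explicit formula, \eqref{eq:rj} below, shows
that this line detects a generator in each large weight.

\subsection{On the corner vertex algebras}

The algebras $Y_{L,M,N}[\Psi]$ were introduced in \cite{GR} as algebras of local operators at a
junction of three interfaces in four-dimensional gauge theory. They include the principal
$\cW$-algebras of $\gl_N$, and they are expected to be truncations of $\cW_{1+\infty}$ that are
symmetric in the three labels \cite{GR,PR1}. Free field models appear in \cite{BFM,PR2}, and act on
the cohomology of moduli spaces of spiked instantons \cite{RSYZ}.

The closest earlier work is that of Creutzig and Linshaw \cite{CL1}. They proved the symmetry
(triality) and the conjectured generating type when one label is zero. They left the case of three
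nonzero labels open, and proposed to approach it through Sergeev's invariant theory. The general
triality is still listed as a conjecture in \cite{D4}. We neither use nor prove it. We work with the
definition of $Y_{L,M,N}$ as a coset, as in \cite{CL1}, and treat the free field model separately.

The comparison of a coset with a ring of invariants at large level is due to Linshaw and
Creutzig--Linshaw \cite{Lin,CL2}. It shows that cosets by affine algebras of reductive Lie algebras
are strongly finitely generated at generic level \cite{CL2,CL1}. Our obstruction has commutative
precedents. Supersymmetric polynomials satisfy a cancellation property \cite{Ste} that prevents
finite generation, and algebras of weighted power sums are not finitely generated when some of the
weights add up to zero \cite{SV,BCES}. To our knowledge, the consequence for corner vertex algebras
has not been drawn before.

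\subsection{Outline}

Section~\ref{sec:free} fixes conventions and treats the free field model, where the obstruction is
easy to see. Section~\ref{sec:corner} defines the centralizer and filters the algebra that contains
it. Section~\ref{sec:fields} constructs explicit fields in the centralizer. The main theorems are
proved in Section~\ref{sec:main}. Section~\ref{sec:HP} computes the Hilbert--Poincar\'e series and
locates the first relation, and Section~\ref{sec:concl} lists what remains open.

\section{Strong generators and the free field model}\label{sec:free}

All vertex superalgebras are defined over $\C$ and graded by weight,
$V=\bigoplus_{d\in\frac12\mathbb{Z}_{\geq0}}V_d$, with $V_0=\C\mathbf{1}$. We write $V_+$ for the part
of positive weight, $a_{(r)}b$ for the products and $\partial$ for the translation operator. The
Koszul sign rule is understood, and $S(\cdot)$ denotes the supersymmetric algebra.

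\begin{defi}
A set of homogeneous fields strongly generates $V$ if the monomials
$a^1_{(-m_1)}\cdots a^k_{(-m_k)}\mathbf{1}$, with the $a^i$ in the set and $m_i\geq1$, span $V$. It
freely generates $V$ if the ordered monomials form a basis. The algebra is of type
$\cW(d_1,d_2,\dots)$ if it has a minimal strong generating set with these weights. We put
\begin{equation}
C_1(V)=\mathrm{span}\{\partial a,\ a_{(-1)}b\ :\ a,b\in V_+\}.
\end{equation}
\end{defi}

Every monomial other than $\mathbf{1}$ and the generators lies in $C_1(V)$. Hence \emph{if
$V_d\not\subset C_1(V)$ for some $d>0$, every strong generating set contains a field of weight $d$.}

Suppose that $V$ is freely generated. Expand $v\in V$ in ordered monomials, discard those in which
some $m_i\geq2$, and read the result as a supercommutative polynomial in the generators. We call this
polynomial the \emph{symbol} $\sigma(v)$. It satisfies
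\begin{equation}\label{eq:symbol}
\sigma(a_{(-1)}b)=\sigma(a)\sigma(b),\qquad \sigma(\partial a)=0,\qquad
\sigma(a_{(r)}b)=0\quad(r\leq-2).
\end{equation}
Indeed, filter $V$ by the sum of the weights of the generators occurring in a monomial. The
associated graded algebra is the free supercommutative differential algebra on the generators
\cite{Li}, and for $v\in V_d$ the symbol is the class of $v$ in degree $d$.

\paragraph{The free field model.}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be nonzero numbers with sum zero. Take a Heisenberg vertex
algebra with generators $x_1,\dots,x_{L+M+N}$, of which $L$, $M$, $N$ have colour $1$, $2$, $3$
respectively. Put $\nu_i=\epsilon_c/\epsilon_3$ if $x_i$ has colour $c$. In \cite{PR2}, a
pseudo-differential Miura operator of order $\nu_i$ is attached to $x_i$. After a rescaling, it equals
$(\partial+x_i)^{\nu_i}$ up to terms containing derivatives of $x_i$. The free field model
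$Y^{\mathrm{ff}}_{L,M,N}$ is the subalgebra strongly generated by the coefficients $U_1,U_2,\dots$ of
the product of these operators. Their symbols are therefore given by
\begin{equation}\label{eq:miura}
1+\sum_{d\geq1}\sigma(U_d)\,u^d=\prod_i(1+x_iu)^{\nu_i}.
\end{equation}

\begin{prop}\label{prop:ff}
If $LMN\neq0$, then no $U_d$ lies in $C_1(Y^{\mathrm{ff}}_{L,M,N})$. The free field model is thus of
type $\cW(1,2,3,\dots)$.
\end{prop}
\begin{proof}
Number the generators so that $x_1,x_2,x_3$ have three different colours. Then
$\nu_1+\nu_2+\nu_3=0$. Evaluate symbols in $\C[\eta]/(\eta^2)$ at $x_1=1+\eta$, $x_2=x_3=1$ and
$x_i=0$ for $i>3$. The right side of \eqref{eq:miura} becomes $1+\nu_1\eta\,u/(1+u)$, so $U_d$ is sent
to $(-1)^{d-1}\nu_1\eta\neq0$. By \eqref{eq:symbol}, every element of positive weight is sent into
$\C\eta$, and $C_1$ is sent to zero.
\end{proof}

\begin{rmk}
It follows that no vertex algebra mapping onto $Y^{\mathrm{ff}}_{L,M,N}$ is strongly finitely
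generated. This covers every truncation of $\cW_{1+\infty}$ through which the Miura realization
factors.
\end{rmk}

\section{The corner vertex algebras as centralizers}\label{sec:corner}

\subsection{Definition}

Let $N\geq M$. The following notation is used throughout:
\begin{equation}
n=N-M,\qquad E=\C^{M|L},\qquad \fa=\gl(E),\qquad \delta=M-L,\qquad \kappa=\Psi-1 .
\end{equation}
Let $V^\Psi(N|L)$ be the universal affine vertex superalgebra of $\gl(N|L)$ for the form
$(\Psi-N+L)\str(xy)+\str(x)\str(y)$.

For $n\geq1$, let $W$ be its Drinfeld--Sokolov reduction with respect to a principal nilpotent $f$ of
the block $\gl_n$ complementary to $\fa$. The algebra $W$ contains currents $J^x$, $x\in\fa$. For
$n=0$, let $W$ be the tensor product of $V^\Psi(N|L)$ with $N$ $\beta\gamma$-systems and $L$
$bc$-systems, all generated in weight $\frac12$, and let $J^x$ be the diagonal currents.

Write $J^x_m=J^x_{(m)}$. Let $\fa_+$ be the span of the modes with $m\geq0$, and $\fa_-$ the span of
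those with $m<0$.

\begin{defi}[\cite{GR,CL1}]
For $N\geq M$, the corner vertex algebra is the centralizer
\begin{equation}
Y=Y_{L,M,N}[\Psi]=\{v\in W\ :\ J^x_mv=0\ \text{ for all }x\in\fa,\ m\geq0\}.
\end{equation}
For $N<M$, one sets $Y_{L,M,N}[\Psi]=Y_{L,N,M}[1-\Psi]$.
\end{defi}

It is thus enough to treat $N\geq M$, and we assume $\kappa\neq0$ from now on. The next proposition
contains all that we need to know about $W$. The eigenvalue of $J_0^{\Id}$ is called the \emph{charge}.

\begin{prop}\label{prop:W}
The algebra $W$ is freely generated by the following fields:
\begin{itemize}
\item the currents $J^x$, $x\in\fa$, of weight $1$, whose level is the form
\begin{equation}\label{eq:level}
B(x,y)=(\kappa-\delta)\str(xy)+\str(x)\str(y);
\end{equation}
\item fields $P^e$, $e\in E\oplus E^*$, of weight $\frac{n+1}2$, which are primary: $J^x_0P^e=P^{xe}$,
and $J^x_mP^e=0$ for $m\geq1$;
\item even fields $w_1,\dots,w_n$ of weights $1,\dots,n$, annihilated by $J^x_0$ for all diagonal $x$.
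\end{itemize}
\end{prop}
\begin{proof}
For $n=0$ the $P^e$ are the free fields. They contribute $-\str(xy)$ to the level, and passing to the
diagonal currents is a triangular change of generators.

Let $n\geq1$ and $\fg=\gl(N|L)$, with its Dynkin grading. By \cite[Theorem 4.1]{KW}, $W$ is freely
generated by one field of weight $1+j$ for each element of degree $-j$ in a basis of the centralizer
$\fg^f$, and this element is the leading term of the field. (The theorem is stated for simple
superalgebras. Its proof uses only the grading, and applies to $\gl(N|L)$.) Here
$\fg^f=\fa\oplus E\oplus E^*\oplus\langle 1_n,f,\dots,f^{n-1}\rangle$, which gives the listed weights.
The generators can be taken to be weight vectors for the diagonal matrices of $\fa$.

By \cite[Theorem 2.1]{KW}, the reduction shifts the level by half of the supertrace form of $\fg$
minus those of $\fg_0$ and $\fg_{1/2}$. The $\fa$-module $\fg$ contains $n$ copies of $E\oplus E^*$,
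and $\fg_0\oplus\fg_{1/2}$ contains one. The shift on $\fa$ is therefore $(n-1)\str(xy)$, which gives
\eqref{eq:level}.

Finally, the $P^e$ span the vectors of charge $\pm1$ and weight $\frac{n+1}2$, and there are no such
vectors of lower weight. So they are killed by the $J^x_m$ with $m\geq1$, and they span an
$\fa$-module. The leading terms identify this module with $E\oplus E^*$.
\end{proof}

\subsection{The Sugawara operator}\label{sec:sug}

Equip $\fa$ with the form $(x,y)=\str(xy)$. Let $\sum_ax^a\otimes x_a=\sum_{i,j}(-1)^{|j|}e_{ij}\otimes
e_{ji}$ be the corresponding invariant tensor and $C=\sum_ax^ax_a$ the Casimir element. On
$\End(E)=E\otimes E^*$ it acts by
\begin{equation}\label{eq:cas}
\tfrac12C(y)=\delta y-\str(y)\,\Id .
\end{equation}
So \eqref{eq:level} says that $B$ plus half the Killing form is $\kappa(\,,)$. Under this condition the
Sugawara operator satisfies
\begin{equation}\label{eq:sug}
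\Lambda=\frac12\sum_aJ^{x^a}_0J^{x_a}_0+\sum_{m\geq1}\sum_aJ^{x^a}_{-m}J^{x_a}_m,\qquad
[\Lambda,J^x_m]=-\kappa m\,J^x_m .
\end{equation}
Let $X$ be an $\fa_+$-module in which each vector is killed by the $J^x_m$ with $m$ large. On the
induced module $U(\fa_-)\otimes X$, for $u\in U(\fa_-)_s$ of weight $s$, \eqref{eq:sug} gives
\begin{equation}\label{eq:tri}
\Lambda(u\otimes\xi)=u\otimes\bigl(\kappa s+\tfrac12C\bigr)\xi
+\sum_{m\geq1}\sum_a uJ^{x^a}_{-m}\otimes J^{x_a}_m\xi .
\end{equation}

\subsection{A filtration}

Give the currents degree $0$, and give each other generator a degree equal to its weight. Filter $W$
by the sum of the degrees of the generators occurring in a monomial. Let $\cS$ be the free
supercommutative differential algebra on the $P^e$ and the $w_i$.

\begin{lem}\label{lem:gr}
All products respect this filtration. The associated graded vertex superalgebra is
\begin{equation}
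W^\circ=U(\fa_-)\otimes\cS .
\end{equation}
It is freely generated by the same fields as $W$. Its only nonzero singular products between
generators are those of two currents and those of a current with a $P^e$, and these are the same as
in $W$.
\end{lem}
\begin{proof}
The degree of a vector is at most its weight. Let $a,b$ be generators and $r\geq0$. If neither is a
current, then $a_{(r)}b$ has weight, and hence degree, smaller than $\deg a+\deg b$. The products
$J^x_rJ^y$ and $J^x_rP^e$ are given by Proposition~\ref{prop:W}. The vector $J^x_rw_i$ has weight
$i-r$. For $r=0$ it has charge zero and weight at most $n$, so its part of degree $i$ is a polynomial
in the $w$'s. This part has weight zero for the diagonal matrices, so it vanishes when $x$ is a root
vector. For diagonal $x$ we have $J^x_0w_i=0$.

Thus $\deg(a_{(r)}b)\leq\deg a+\deg b$ for generators, with the stated leading terms. The commutator
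and iterate formulas extend the inequality to all monomials and all $r\in\mathbb{Z}$, as in
\cite{Li}. The induction is on the sum of the weights of the generators involved, which drops at each
singular product. The same induction shows that reordering a monomial does not raise its degree. So
the ordered monomials give a basis of $\gr W$.
\end{proof}

\begin{lem}\label{lem:w}
The generators $w_1,\dots,w_n$ can be chosen in $Y$.
\end{lem}
\begin{proof}
Let $T\subset W$ be the finite-dimensional space of vectors of charge zero and weight at most $n$. It
is stable under $\fa_+$ and $\Lambda$, and its monomials contain no $P^e$. By Lemma~\ref{lem:gr} and
\eqref{eq:tri}, $\Lambda$ acts on $\gr T$ as $\kappa$ times the weight carried by the currents. Its
eigenvalues on $T$ therefore lie in $\kappa\mathbb{Z}_{\geq0}$. If $T^0$ is its generalized kernel,
then $\gr T^0$ is spanned by the monomials without currents.

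For $m\geq1$, $J^x_m$ maps $T^0$ to the generalized eigenspace for $-\kappa m$, which is zero. The
$\fa$-module $T^0$ has only the weight zero, so $\fa$ acts trivially on it. Hence $T^0\subset Y$.
Replace $w_i$ by its component in $T^0$. This does not change its class in $W^\circ$, so the new
fields still freely generate $W$.
\end{proof}

We make this choice from now on. The zero modes $J^x_0$ are derivations of all products and now
preserve the span of the generators. The symbol map is therefore a morphism of $\fa$-modules,
\begin{equation}
\sigma:W\longrightarrow S(\fa)\otimes S(E\oplus E^*)\otimes\C[w_1,\dots,w_n].
\end{equation}

\section{A family of fields in the centralizer}\label{sec:fields}

In this section $\fa$ can be any finite-dimensional Lie superalgebra with a nondegenerate even
supersymmetric invariant form. We only assume that the level plus half the Killing form equals
$\kappa(\,,)$, so that \eqref{eq:sug} and \eqref{eq:tri} hold.

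Let $F=F_1\otimes F_2$ be a tensor product of finite-dimensional $\fa$-modules, and let $\iota\in F$ be
an even invariant vector. Write $x^{(1)}$ and $x^{(2)}$ for the actions of $x$ on the two factors.
Assume that
\begin{equation}\label{eq:NR}
\kappa s+\tfrac12C\ \text{ is invertible on $F$ for every integer } s\geq1 .
\end{equation}
Define $R_s\in U(\fa_-)_s\otimes F$ by $R_0=1\otimes\iota$ and
\begin{equation}\label{eq:rec}
\bigl(\kappa s+\tfrac12C\bigr)R_s=-\sum_{m=1}^s\Gamma_mR_{s-m},\qquad
\Gamma_m(u\otimes\xi)=\sum_auJ^{x^a}_{-m}\otimes x_a^{(1)}\xi ,
\end{equation}
where $C$ acts on the factor $F$. This is a recursion of Knizhnik--Zamolodchikov type, of the kind
that determines intertwining and fusion operators \cite{EFK,ABRR}.

Let $V$ be a vertex superalgebra containing the currents $J^x$, together with primary fields $P^e$ of
weight $\Delta$ for $e\in F_1$ and for $e\in F_2$. Put
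$\langle u\otimes e\otimes e'\rangle_r=u\,P^e_{(r)}P^{e'}$, and define
\begin{equation}\label{eq:omega}
\omega_j=\sum_{s\geq0}\langle R_s\rangle_{s-j-1}\qquad(j\geq0).
\end{equation}
The sum is finite, since $P^e_{(r)}P^{e'}=0$ for $r\geq2\Delta$.

\begin{prop}\label{prop:omega}
The field $\omega_j$ has weight $2\Delta+j$ and is annihilated by $\fa_+$.
\end{prop}
\begin{proof}
The weight is read from \eqref{eq:omega}. Fix an integer $K\geq2\Delta+j+1$. Make $X=F[z]/(z^K)$ an
$\fa_+$-module by letting $J^x_m$ act as $z^mx^{(1)}+\delta_{m,0}\,x^{(2)}$. The $P^e$ are primary, so
$[J^x_m,P^e_{(r)}]=P^{xe}_{(r+m)}$. It follows that
\[
\theta:U(\fa_-)\otimes X\to V,\qquad
u\otimes z^s\xi\mapsto\langle u\otimes\xi\rangle_{s-j-1},
\]
is a morphism of modules over the affine algebra. It sends $R=\sum_{s<K}z^sR_s$ to $\omega_j$. It
suffices to prove that $\fa_+R=0$.

By \eqref{eq:tri}, the recursion \eqref{eq:rec} and $C\iota=0$ say that $\Lambda R=0$. Let $m\geq0$ and
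$v=J^x_mR$. Then $\Lambda v=-\kappa mv$ by \eqref{eq:sug}. Giving $z$ the weight $-1$, we see that
$v=\sum_{s\geq m}z^sv_s$ with $v_s\in U(\fa_-)_{s-m}\otimes F$.

Suppose that $v\neq0$, and let $s$ be minimal with $v_s\neq0$. The coefficient of $z^s$ in
$(\Lambda+\kappa m)v=0$ is $(\kappa s+\frac12C)v_s=0$. By \eqref{eq:NR} we get $s=0$, and so $m=0$. But
then $v_0=1\otimes x\iota=0$, a contradiction.
\end{proof}

\paragraph{The case of the corner algebras.}
Take $V=W$, $F=E\otimes E^*=\End(E)$ and $\iota=\Id$. Then $x^{(1)}$ is left multiplication by $x$. By
\eqref{eq:cas}, the eigenvalues of $\frac12C$ are $0$ and $\delta$. Since $\kappa\neq0$, condition
\eqref{eq:NR} becomes
\begin{equation}\label{eq:NR2}
\kappa s+\delta\neq0\qquad\text{for all }s\geq1 .
\end{equation}
Under this condition we obtain fields $\omega_j\in Y$ of weight $n+1+j$, for all $j\geq0$.

\paragraph{The resonant levels.}
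Suppose that \eqref{eq:NR2} fails at $\kappa_0\neq0$, so that $\kappa_0s_0+\delta=0$ for a unique
$s_0\geq1$. Then $\delta\neq0$, and $C$ is diagonalizable on $F$. As functions of $\kappa$, the $R_s$
are rational with at most a simple pole at $\kappa_0$. The vector space $U(\fa_-)\otimes X$ does not
depend on $\kappa$, and the modes act on it polynomially in $\kappa$. Hence the value $R'$ of
$(\kappa s_0+\delta)R$ at $\kappa_0$ is annihilated by $\fa_+$ at the level $\kappa_0$. Replacing $R$ by
$R'$ in \eqref{eq:omega} gives fields $\omega'_j\in Y$ of weight $n+1+j$.

\section{The strong generators of $Y_{L,M,N}$}\label{sec:main}

\subsection{Elements of invariant theory for Lie superalgebras}

We need two facts. The first combines the two fundamental theorems for $\fa=\gl(M|L)$. Let $(e_i)$ be
a homogeneous basis of $E$, with dual basis $(e_i^*)$, and let $S_\lambda$ denote the Schur functor.

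\begin{thm}[see \cite{Ser,BR}]\label{thm:fft}
Let $A,A'$ be purely even vector spaces. The algebra of $\fa$-invariants of
$S(E\otimes A\oplus E^*\otimes A')$ is generated by the contractions
$\sum_i(e_i\otimes\alpha)(e_i^*\otimes\alpha')$, with $\alpha\in A$ and $\alpha'\in A'$. As a
$GL(A)\times GL(A')$-module it is the sum of the $S_\lambda A\otimes S_\lambda A'$ over the partitions
with $\lambda_{M+1}\leq L$.
\end{thm}

Take $A=A'=\C[\partial]$. Then $\cS^\fa$ is generated by the derivatives of the $w_i$ and by the
elements $q_{a,b}=\sum_i\partial^aP^{e_i}\,\partial^bP^{e_i^*}$. Since
$\partial q_{a,b}=q_{a+1,b}+q_{a,b+1}$, it is generated as a differential algebra by the $w_i$ and the
$q_{j,0}$.

The second fact is a form of the cancellation property of supersymmetric polynomials. It holds for
any $\fa$ as in Section~\ref{sec:fields}. For an even element $h\in\fa$, let $\ev_h:S(\fa)\to\C$ be the
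algebra morphism with $\ev_h(x)=(h,x)$.

\begin{lem}\label{lem:null}
Let $Q,Q'\in\fa$ be odd, and suppose that $h=[Q,Q']$ commutes with $Q$. Then $\ev_h$ vanishes on
$S^d(\fa)^\fa$ for every $d\geq1$.
\end{lem}
\begin{proof}
Use the form to regard an invariant as an invariant $d$-linear form $\varphi$ on $\fa$. Its image under
$\ev_h$ is a multiple of $\varphi(h,\dots,h)$. Apply invariance under $Q$ to the arguments
$(Q',h,\dots,h)$. As $[Q,h]=0$, the only term left is $\varphi([Q,Q'],h,\dots,h)=0$.
\end{proof}

\subsection{Infinitely many generators are needed}

\begin{thm}\label{thm:inf}
If $LMN\neq0$ and $\Psi\neq0,1$, then $Y_{L,M,N}[\Psi]$ is not strongly finitely generated.

More precisely, let $N\geq M\geq1$, $L\geq1$ and $\kappa\neq0$. Then every strong generating set of $Y$
contains a field of weight $d$ for every sufficiently large integer $d$. If \eqref{eq:NR2} holds, this
is true for every integer $d\geq1$.
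\end{thm}
\begin{proof}
Since $M,L\geq1$, we can choose an even index $i$ and an odd index $k$. Put $Q=e_{ik}$, $Q'=e_{ki}$ and
$h=e_{ii}+e_{kk}$. Lemma~\ref{lem:null} applies to $h$, and
\begin{equation}\label{eq:h}
h^2=h,\qquad \str h=0,\qquad \tfrac12C(h)=\delta h .
\end{equation}
Let $\fm=E\oplus E^*$. For $v\in W$, set the $w$'s equal to zero in $\sigma(v)$ and apply $\ev_h$ to the
factor $S(\fa)$. Denote by $\Phi_r(v)$ the component of the result in $S^r(\fm)$. By
\eqref{eq:symbol}, $\Phi_r(\partial a)=0$ and
\begin{equation}\label{eq:leib}
\Phi_2(a_{(-1)}b)=\Phi_0(a)\Phi_2(b)+\Phi_1(a)\Phi_1(b)+\Phi_2(a)\Phi_0(b).
\end{equation}

Let $v\in Y_+$. Its symbol is invariant and has no constant term. So $\Phi_0(v)=0$ by
Lemma~\ref{lem:null}. Also $\Phi_1(v)=0$, because $v$ has charge zero. It follows from \eqref{eq:leib}
that
\begin{equation}\label{eq:kill}
\Phi_2\bigl(C_1(Y)\bigr)=0 .
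\end{equation}

We now compute $\Phi_2(\omega_j)$, assuming \eqref{eq:NR2}. Let $\chi$ be the character of $U(\fa_-)$
with $\chi(J^x_{-1})=(h,x)$ and $\chi(J^x_{-m})=0$ for $m\geq2$. By \eqref{eq:symbol},
$\Phi_2(u\,b)=\chi(u)\Phi_2(b)$ for $u\in U(\fa_-)$ and $b\in W$.

Consider $b=P^e_{(r)}P^{e'}$. Its symbol is zero for $r\leq-2$, and is $ee'$ for $r=-1$. For $r\geq0$ its
weight is less than twice that of the $P$'s, so $\Phi_2(b)=0$. Only the term $s=j$ of
\eqref{eq:omega} therefore contributes, and $\Phi_2(\omega_j)$ is the image in $S^2(\fm)$ of
$r_j=(\chi\otimes1)R_j\in F$. Apply $\chi$ to \eqref{eq:rec} and use $\sum_a(h,x^a)x_a=h$. This gives
\begin{equation}\label{eq:rrec}
r_0=\iota,\qquad \bigl(\kappa j+\tfrac12C\bigr)r_j=-h^{(1)}r_{j-1}.
\end{equation}
Here $F=\End(E)$ embeds in $S^2(\fm)$, and \eqref{eq:h} solves the recursion:
\begin{equation}\label{eq:rj}
\Phi_2(\omega_0)=\Id,\qquad
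\Phi_2(\omega_j)=\frac{(-1)^j}{(\kappa+\delta)(2\kappa+\delta)\cdots(j\kappa+\delta)}\;h
\qquad(j\geq1).
\end{equation}
All these values are nonzero. By \eqref{eq:kill}, $\omega_j\notin C_1(Y)$, which accounts for the
weights $d\geq n+1$. For $d\leq n$ we have $w_d\notin C_1(Y)$, because its symbol is not a sum of
products.

At a resonant level, the same computation applies to $\omega'_j$. For $j\geq s_0$, the value
$\Phi_2(\omega'_j)$ is \eqref{eq:rj} with the factor $s_0\kappa+\delta$ omitted. It is again nonzero.
\end{proof}

\subsection{A minimal strong generating set}

We now lift the first fundamental theorem to the centralizer.

\begin{thm}\label{thm:gen}
Let $\Psi$ be transcendental. Then $Y$ is spanned by the ordered monomials in
\begin{equation}\label{eq:gens}
w_1,\dots,w_n,\ \omega_0,\ \omega_1,\ \omega_2,\ \dots
\end{equation}
and $Y\cong\cS^\fa$ as graded vector spaces. If $LMN\neq0$, this strong generating set is minimal, so
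that $Y_{L,M,N}[\Psi]$ is of type $\cW(1,2,3,\dots)$.
\end{thm}
\begin{proof}
Let $Y^\circ$ be the subalgebra of $W^\circ$ annihilated by $\fa_+$. Then $\gr Y\subset Y^\circ$. The
field $\omega_j$ has degree at most $n+1$, and its class in that degree is the field $\omega_j^\circ$
defined by \eqref{eq:omega} in $W^\circ$. Let $p:W^\circ\to\cS$ be the projection along
$\fa_-W^\circ$. It commutes with $\fa$, so $p(Y^\circ)\subset\cS^\fa$.

\emph{The map $p$ is injective on $Y^\circ$.} Suppose that $v\in Y^\circ$ is nonzero and $p(v)=0$. Let
$v_s\in U(\fa_-)_s\otimes\cS$ be its nonzero component with $s$ minimal, so that $s\geq1$. Since
$\Lambda v=0$, formula \eqref{eq:tri} gives $(\kappa s+\frac12C)v_s=0$. But $C$ acts on each
finite-dimensional space $\cS_d$ by a rational matrix, and $\kappa$ is transcendental. This is a
contradiction.

\emph{The monomials span $Y^\circ$.} Put $\hbar=1/\kappa$, and let $\cO\subset\C$ be the localization of
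$\Q[\hbar]$ at the ideal $(\hbar)$. Let $W^\circ_\cO$ be the $\cO$-span of the ordered monomials in the
$P^e$, the $w_i$ and the rescaled currents $\tilde J^x=\hbar J^x$, with $e$ and $x$ in the standard
bases. The nonzero singular products of these generators are determined by
\[
\tilde J^x_0\tilde J^y=\hbar\,\tilde J^{[x,y]},\qquad
\tilde J^x_1\tilde J^y=\hbar\cdot\hbar B(x,y),\qquad
\tilde J^x_0P^e=\hbar P^{xe},
\]
and $\hbar B(x,y)\in\cO$. So $W^\circ_\cO$ is closed under all products, and modulo $\hbar$ it is the free
supercommutative differential $\Q$-algebra on the generators. Modulo $\hbar$, the map $p$ is the
morphism of differential algebras that sends the currents to zero.

Multiply \eqref{eq:rec} by $\hbar$. The operator $s+\frac12\hbar C$ is invertible over $\cO$, so the $R_s$
are polynomials in the modes of the $\tilde J^x$ with coefficients in $\cO$. Hence
$\omega_j^\circ\in W^\circ_\cO$. Moreover $p(\omega_j^\circ)=q_{j,0}/j!$, since the terms of
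\eqref{eq:omega} with $s\geq1$ lie in $\fa_-W^\circ$.

Fix a weight $d$. By Theorem~\ref{thm:fft}, some monomials in the derivatives of the $w_i$ and the
$q_{j,0}$ form a basis of $\cS^\fa_d$. Take the corresponding ordered monomials in the $w_i$ and the
$\omega_j^\circ$. Their images under $p$ have coordinates in $\cO$ and are linearly independent modulo
$\hbar$. Some maximal minor is therefore a unit of $\cO$, and the images are linearly independent over
$\C$. They thus form a basis of $\cS^\fa_d$. By injectivity of $p$, the monomials form a basis of
$Y^\circ_d$.

\emph{Lifting to $Y$.} These monomials are the classes of the corresponding monomials in the fields
\eqref{eq:gens}, which lie in $Y$. Hence $\gr Y=Y^\circ\cong\cS^\fa$. Any element of $Y$ agrees with a
combination of such monomials up to an element of $Y$ of smaller degree, and induction on the degree
shows that they span $Y$.

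The set \eqref{eq:gens} has one field in each positive integer weight. Condition \eqref{eq:NR2} holds,
so for $LMN\neq0$ the set is minimal by Theorem~\ref{thm:inf}.
\end{proof}

\begin{rmk}
Together with the result of \cite{CL1} for $LMN=0$, this shows that the conjecture of Proch\'azka and
Rap\v{c}\'ak holds exactly when one of the three labels vanishes.
\end{rmk}

\subsection{Other Lie superalgebras}

The obstruction is not particular to type $A$. Let $\fg$ be a finite-dimensional Lie superalgebra with
a nondegenerate even supersymmetric invariant form, and let $V^k(\fg)$ be its universal affine vertex
superalgebra. Let $\fa\subset\fg$ be a subalgebra on which the form is nondegenerate, and whose Killing
form is $2h^\vee(\,,)$ for some number $h^\vee$. Put $\fm=\fa^\perp$.

\begin{thm}\label{thm:other}
Suppose that $\fa$ contains $Q,Q',h$ as in Lemma~\ref{lem:null}, and that $\ad h$ is not nilpotent on
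$\fm$. Then, for $k$ outside a countable set, the centralizer $Z$ of $V^k(\fa)$ in $V^k(\fg)$ is not
strongly finitely generated.
\end{thm}
\begin{proof}
Apply Section~\ref{sec:fields} with $\kappa=k+h^\vee$, $F=\fm\otimes\fm$ and $P^e=J^e$. Take for $\iota$
the tensor dual to the form on $\fm$. Outside a countable set of levels \eqref{eq:NR} holds, and we get
fields $\omega_j\in Z$ of weight $j+2$.

Define $\Phi_r$ as before, using $\sigma:V^k(\fg)\to S(\fa)\otimes S(\fm)$. For $v\in Z_+$,
Lemma~\ref{lem:null} gives $\Phi_0(v)=0$. Since $\ev_h\circ\ad h=0$, the invariance of $\sigma(v)$ gives
$[h,\Phi_1(v)]=0$. By \eqref{eq:leib}, the map $\Phi'=(\ad h\otimes\ad h)\circ\Phi_2$ therefore vanishes on
$C_1(Z)$.

As in the proof of Theorem~\ref{thm:inf}, $\Phi_2(\omega_j)$ is the image in $S^2(\fm)$ of the solution
$r_j$ of \eqref{eq:rrec}. This is a rational function of $\kappa$. Using $h^{(2)}\iota=-h^{(1)}\iota$, we
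find
\[
\lim_{\kappa\to\infty}\kappa^j\,h^{(1)}h^{(2)}r_j=\frac{(-1)^{j+1}}{j!}\,\bigl(h^{(1)}\bigr)^{j+2}\iota .
\]
This tensor is nonzero, because $\iota$ is nondegenerate and $\ad h$ is not nilpotent on $\fm$. For even
$j$ it is supersymmetric, so its image in $S^2(\fm)$ is nonzero. For each even $j$, we conclude that
$\Phi'(\omega_j)\neq0$ at all but finitely many levels. Outside a countable set, $Z$ thus needs a
generator in every positive even weight.
\end{proof}

\begin{rmk}
Let $\fa$ be a simple basic classical Lie superalgebra with an odd isotropic root $\beta$. Root vectors
for $\pm\beta$ provide $Q$ and $Q'$. The theorem then applies to the diagonal embedding
$\fa\subset\fa\oplus\fa$, with any ratio of levels other than $0$ and $-1$. The generic finiteness theorem
for reductive Lie algebras \cite{CL2} therefore extends to none of these superalgebras.
\end{rmk}

\section{The Hilbert--Poincar\'e series of $Y_{L,M,N}$}\label{sec:HP}

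In this section $\Psi$ is transcendental and $N\geq M$.

\subsection{A formula in Schur functions}

The characters of the corner algebras were studied in \cite{GR,PR1} and related to the plane
partitions with a pit of \cite{BFM}. For the centralizer, the series follows from
Theorem~\ref{thm:gen}.

\begin{prop}\label{prop:HP}
The Hilbert--Poincar\'e series $H_{L,M,N}(t)=\sum_d\dim(Y_d)\,t^d$ is
\begin{equation}\label{eq:HP}
H_{L,M,N}(t)=\prod_{i=1}^{n}\prod_{a\geq0}\frac1{1-t^{i+a}}\;
\sum_{\lambda_{M+1}\leq L}t^{(n+1)|\lambda|}\,s_\lambda(1,t,t^2,\dots)^2 .
\end{equation}
\end{prop}
\begin{proof}
We have $Y\cong\cS^\fa$. The product counts the monomials in the derivatives of the $w_i$. The sum is
the character given by Theorem~\ref{thm:fft}, where $A$ and $A'$ each have one basis vector in every
weight $\frac{n+1}2+a$ with $a\geq0$.
\end{proof}

\subsection{The first relation}

\begin{coro}
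The ordered monomials in the generators \eqref{eq:gens} are linearly independent in weights below $D$.
In weight $D$ they satisfy exactly one linear relation, up to a scalar. If $LMN\neq0$, the generator of
weight $D$ does not occur in it.
\end{coro}
\begin{proof}
The ordered monomials are counted by MacMahon's series $\prod_{m\geq1}(1-t^m)^{-m}$. By the Cauchy
identity, this series is the right side of \eqref{eq:HP} with the sum taken over all partitions.

The partitions omitted from \eqref{eq:HP} are those containing the rectangle with $M+1$ rows of length
$L+1$. The term of a partition $\lambda$ begins with $t^{c(\lambda)}$, with coefficient $1$, where
$c(\lambda)=\sum_i(n+2i-1)\lambda_i$. Among the omitted partitions, $c$ is smallest for the rectangle
alone. Its value there is $(L+1)(M+1)(n+M+1)=D$. This proves the first two claims.

If the generator of weight $D$ occurred in the relation, it would lie in $C_1(Y)$. As $Y_D$ is spanned
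by this generator and $C_1(Y)_D$, this would contradict the proof of Theorem~\ref{thm:inf}.
\end{proof}

\paragraph{The case $L=M=N=1$.}
Here $D=8$, and the conjectured type was $\cW(1,\dots,7)$. Formula \eqref{eq:HP} gives
\[
H_{1,1,1}(t)=1+t+3t^2+6t^3+13t^4+24t^5+48t^6+86t^7+159t^8+279t^9+\cdots,
\]
while MacMahon's series has $160t^8+282t^9$. The ordered monomials in the first seven generators
number $159$ in weight $8$, which matches the dimension. However, they satisfy the relation and span
only $158$ dimensions. The missing direction is $\omega_7$, which is detected by
$\Phi_2(\omega_7)=-h/(7!\,\kappa^7)$.

\section{Conclusion}\label{sec:concl}

The invariant theory of $\gl(M|L)$ determines the strong generators of the corner vertex algebras with
three nonzero labels. The conjecture of Proch\'azka and Rap\v{c}\'ak places the first relation
correctly, but no relation ever removes a generator at generic level. Finite generation fails for all
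$\Psi\neq0,1$.

The exact generating type was obtained only for transcendental $\Psi$. At algebraic values,
Theorem~\ref{thm:inf} gives a lower bound, and further generators may be needed. We have also not
identified the centralizer with the free field model. Proposition~\ref{prop:ff} and
Theorem~\ref{thm:gen} show that the two have the same generating type at transcendental level, as such
an identification would require.

Two extensions seem within reach. One is an explicit lift of the relations of
Theorem~\ref{thm:fft}, which would give a presentation of $Y_{L,M,N}$ analogous to that of
\cite{CGPV}. The other concerns the orthosymplectic corner algebras \cite{GR,CL3}.
Theorem~\ref{thm:other} suggests that they too need infinitely many generators whenever the affine
subalgebra has an isotropic root.

\begin{thebibliography}{99}

\bibitem{PR2} T.~Proch\'azka and M.~Rap\v{c}\'ak, \emph{$\cW$-algebra modules, free fields, and
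Gaiotto--Witten defects}, JHEP \textbf{05} (2019) 159.

\bibitem{CL1} T.~Creutzig and A.~R.~Linshaw, \emph{Trialities of $\cW$-algebras}, Camb. J. Math.
\textbf{10} (2022) 69--194, arXiv:2005.10234.

\bibitem{CGPV} N.~Cramp\'e, J.~Gaboriaud, L.~Poulain d'Andecy and L.~Vinet, \emph{Racah algebras, the
centralizer $Z_n(\mathfrak{sl}_2)$ and its Hilbert--Poincar\'e series}, arXiv:2105.01086.

\bibitem{GR} D.~Gaiotto and M.~Rap\v{c}\'ak, \emph{Vertex algebras at the corner}, JHEP \textbf{01}
(2019) 160.

\bibitem{PR1} T.~Proch\'azka and M.~Rap\v{c}\'ak, \emph{Webs of $\cW$-algebras}, JHEP \textbf{11} (2018)
109.

\bibitem{BFM} M.~Bershtein, B.~Feigin and G.~Merzon, \emph{Plane partitions with a ``pit'': generating
functions and representation theory}, Selecta Math. \textbf{24} (2018) 21--62.

\bibitem{RSYZ} M.~Rap\v{c}\'ak, Y.~Soibelman, Y.~Yang and G.~Zhao, \emph{Cohomological Hall algebras,
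vertex algebras and instantons}, Comm. Math. Phys. \textbf{376} (2020) 1803--1873.

\bibitem{D4} \emph{$D_4$-ality of $\mathcal{N}=2$ $\cW$-superalgebras}, preprint (2026),
arXiv:2612.08865.

\bibitem{Lin} A.~R.~Linshaw, \emph{Invariant subalgebras of affine vertex algebras}, Adv. Math.
\textbf{234} (2013) 61--84, arXiv:1011.2281.

\bibitem{CL2} T.~Creutzig and A.~R.~Linshaw, \emph{Cosets of affine vertex algebras inside larger
structures}, J. Algebra \textbf{517} (2019) 396--438, arXiv:1407.8512.

\bibitem{Ste} J.~R.~Stembridge, \emph{A characterization of supersymmetric polynomials}, J. Algebra
\textbf{95} (1985) 439--444.

\bibitem{SV} A.~N.~Sergeev and A.~P.~Veselov, \emph{Deformed quantum Calogero--Moser problems and Lie
superalgebras}, Comm. Math. Phys. \textbf{245} (2004) 249--278.

\bibitem{BCES} A.~Brookner, D.~Corwin, P.~Etingof and S.~V~Sam, \emph{On Cohen--Macaulayness of
$S_n$-invariant subspace arrangements}, Int. Math. Res. Not. (2016) 2104--2126.

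\bibitem{Li} H.~Li, \emph{Vertex algebras and vertex Poisson algebras}, Commun. Contemp. Math.
\textbf{6} (2004) 61--110.

\bibitem{KW} V.~G.~Kac and M.~Wakimoto, \emph{Quantum reduction and representation theory of
superconformal algebras}, Adv. Math. \textbf{185} (2004) 400--458.

\bibitem{EFK} P.~Etingof, I.~Frenkel and A.~Kirillov Jr., \emph{Lectures on representation theory and
Knizhnik--Zamolodchikov equations}, Amer. Math. Soc., 1998.

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy and Ph.~Roche, \emph{Universal solutions of
quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. \textbf{44} (1998) 201--214.

\bibitem{Ser} A.~Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras I,
II}, Michigan Math. J. \textbf{49} (2001) 113--146, 147--168.

\bibitem{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and
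to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987) 118--175.

\bibitem{CL3} T.~Creutzig and A.~R.~Linshaw, \emph{Trialities of orthosymplectic $\cW$-algebras},
arXiv:2102.10224.

\end{thebibliography}

\end{document}
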